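\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\topic}[1]{\medskip\par\noindent\refstepcounter{equation}\textbf{\theequation. #1.}\ }
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Defres}{Defres}
\DeclareMathOperator{\Teninf}{Teninf}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}_{\geq 2}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
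\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\nor}{\trianglelefteq}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf Gluing endo-permutation modules at all primes}
\vspace{1cm}

\begin{footnotesize}
\noindent{\bf Abstract:} We solve the gluing problem for the Dade group $D(P)$ of a finite $p$-group $P$, for every prime $p$ and every field of characteristic $p$. If $P$ has a normal subgroup $E\cong(\Z/p\Z)^2$, there is an exact sequence
$$0\to T(P)\to D(P)\to\varprojlim_{1<X\leq P}D\big(N_P(X)/X\big)\to\bigoplus_Q T\big(C_P(Q)/Q\big)/\Z\Omega\to 0,$$
where $T$ is the group of endo-trivial modules and $Q$ runs, up to conjugation, through the subgroups of order $p$ which do not centralize $E$. If there is no such $E$, all gluing data have solutions. For $p=2$ the last term can have torsion, and it can depend on the field.

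We also find the kernel and the image of Bouc's obstruction map to $H^1\big(\A(P),\Z\big)^{(P)}$. For odd $p$, the image consists exactly of the multiples of $2p^2$, and we extend the resulting exact sequence to all saturated fusion systems. For every $p$, we show that a fusion-stable gluing datum which has a solution has a fusion-stable one.
\par\end{footnotesize}

\section{Introduction}
Endo-permutation modules over finite $p$-groups were introduced by Dade \cite{Da}. The last steps of their classification are due to Carlson and Th\'evenaz \cite{CT2,CT3} and to Bouc \cite{Bo2}. Here we use the classification to decide, at every prime, when such a module can be assembled from prescribed local pieces.

Let $P$ be a finite $p$-group. An element $v$ of the Dade group $D(P)$ has a local component $v_X\in D\big(N_P(X)/X\big)$ at each non trivial subgroup $X$. A \emph{gluing datum} is any family $u=(u_X)$ which satisfies the same compatibility relations as these components, and a \emph{solution} for $u$ is an element $v$ such that $v_X=u_X$ for all $X$. Let $L(P)$ be the group of gluing data, and let $r_P:D(P)\to L(P)$ send $v$ to $(v_X)$. The kernel of $r_P$ is the group $T(P)$ of endo-trivial modules (Puig \cite[2.1.2]{Pu1}). The problem is to describe its cokernel $\Obs(P)$.

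Puig \cite{Pu2} showed that $\Obs(P)=0$ when $P$ is abelian, and Bouc and Th\'evenaz \cite{BT2} treated torsion data for odd $p$. For odd $p$ again, Bouc \cite[Theorem 2.15]{Bo3} obtained an exact sequence
\begin{equation}\label{bouc}
0\to T(P)\to D(P)\xrightarrow{r_P}L(P)\xrightarrow{h_P}H^1\big(\A(P),\Z\big)^{(P)},
\end{equation}
where $\A(P)$ is the poset of elementary abelian subgroups of rank at least 2. He asked whether $h_P$ has finite cokernel. The strongest result known to us is that of Co\c skun and Yal\c c\i n \cite{CY}. For odd $p$, they identify the last term of (\ref{bouc}) with $H^1(\A(P)/P,\Z)$, and they show that $\Obs(P)$ is isomorphic to the kernel of reduction modulo 2 on this group. This gives $\Obs(P)$ as an abstract group, and it answers Bouc's question by comparison of ranks. For $p=2$, their results concern the torsion part and not the whole Dade group.

Our main result, Theorem \ref{main}, has no hypothesis on the prime or on the field. It gives an explicit isomorphism
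$$\Obs(P)\cong\bigoplus_Q T\big(C_P(Q)/Q\big)/\Z\Omega .$$
Here $Q$ runs through the conjugacy classes of subgroups of order $p$ which do not centralize a fixed normal subgroup $E\cong(\Z/p\Z)^2$, and $\Obs(P)=0$ if no such $E$ exists. It has the following consequences.
\begin{itemize}
\item The obstruction is detected on a short list of subgroups (Corollary \ref{detect}). For odd $p$, the extraspecial group of order $p^5$ and exponent $p$ suffices.
\item The kernel and the image of $h_P$ can be computed for all $p$ (Theorem \ref{thmh}). For odd $p$, the image is $2p^2H^1\big(\A(P),\Z\big)^{(P)}$. For $p=2$, the sequence (\ref{bouc}) is not exact in general. The defect is an elementary abelian 2-group, whose rank counts certain centralizers of involutions.
\item There is a version for saturated fusion systems (Theorem \ref{thmf}). The Dade group of a fusion system is due to Linckelmann and Mazza \cite{LM}, who carried over to it some of the gluing results of Bouc and Th\'evenaz. We treat arbitrary stable data.
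\end{itemize}
One point is left open. For a general fusion system at $p=2$, we decide which stable data have stable solutions and we find the rank of the obstruction group, but we do not identify this group exactly inside $\Obs(P)$.

Several ideas come from earlier work. The use of $E$ and its centralizer to decompose $\A(P)$ is taken from \cite{BT3}. Lemma \ref{split} is modelled on Bouc's decomposition of rational biset functors \cite[Chapter 10]{Bo4}. Superclass functions were applied to gluing in \cite{Co,CY}, and the averaging in \ref{surj} is the stable element argument of \cite{BLO}. The gluing theorems of \cite{BT2,Bo3,CY} are not used.

\topic{Notation}
The prime $p$ and the field $k$ of characteristic $p$ are arbitrary. Dade groups are taken over $k$, and only for finite $p$-groups. The \emph{rank} of $P$ is the largest rank of an elementary abelian subgroup, and $\soc(P)$ is the group of central elements of order dividing $p$. We write $N_P(X,W)$ for $N_P(X)\cap N_P(W)$, and $\mu$ for the M\"obius function of the subgroup lattice. For odd $p$, the extraspecial groups of exponent $p$ and orders $p^3$, $p^5$ are $X_{p^3}$, $X_{p^5}$. The symbol $*$ denotes a central product.

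For a section $(W,X)$ of $P$, the map $\Defres^P_{W/X}$ is restriction followed by deflation, and $\Teninf^P_{W/X}$ is inflation followed by tensor induction. We set $v_X=\Defres^P_{N_P(X)/X}v$. The class of the syzygy of $k$ is $\Omega_P$, or simply $\Omega$, and $\Omega_{P/X}$ is the syzygy relative to the $P$-set $P/X$. We put
$$\Tb(P)=T(P)/\Z\Omega_P.$$
If $K$ has rank one, $n(K)$ is the order of $\Omega_K$. It is 1 if $|K|=2$, it is 2 for the other cyclic groups, and it is 4 for generalized quaternion groups (which include $Q_8$). A 2-group is called \emph{exceptional} if it is semidihedral, or generalized quaternion of order at least 16, or if it is $Q_8$ and $k$ contains a primitive cube root of unity.

\topic{Contents}
\begin{itemize}
\item Section \ref{s2} defines the maps involved and states the results.
\item Section \ref{s3} lists the facts on the Dade group that we quote.
\item Section \ref{s4} provides the main tool, a basis for the group of elements of $D(P)$ whose components at the non trivial subgroups of $E$ vanish.
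\item Sections \ref{s5}, \ref{s6} and \ref{s7} prove the three theorems.
\item Section \ref{s8} works out some examples.
\end{itemize}

\section{Statement of the main theorems}\label{s2}
\topic{Notation}
The group $L(P)$ consists of the families $(u_X)_{1<X\leq P}$, with $u_X\in D\big(N_P(X)/X\big)$, such that ${}^gu_X=u_{{}^gX}$ for $g\in P$, and
\begin{equation}\label{compat}
\Defres^{N_P(X)/X}_{N_P(X,W)/W}u_X=\Res^{N_P(W)/W}_{N_P(X,W)/W}u_W\qquad(1<X\nor W\leq P).
\end{equation}
An injective homomorphism $\varphi:R\to P$ induces restriction maps $\varphi^*$ on $D$ and on $L$, which commute with $r_P$ and $r_R$. For an inclusion we write $\Res_R$. We will often use the following case of (\ref{compat}):
\begin{equation}\label{vanish}
\text{if $N\nor P$, $W\cap N\neq1$ and $u_{W\cap N}=0$, then $u_W=0$.}
\end{equation}
It holds because $N_P(W)$ normalizes $W\cap N$.

\topic{Construction of a map}\label{iota}
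Suppose that $P$ has a normal subgroup $E\cong(\Z/p\Z)^2$, and set $M=C_P(E)$. Let $\cQ$ be a set of representatives of the conjugacy classes of subgroups of order $p$ of $P$ not contained in $M$. Define
$$\iota:\bigoplus_{Q\in\cQ}T\big(C_P(Q)/Q\big)\to L(P)$$
by $\iota(t)_{{}^gQ}={}^gt_Q$ for $Q\in\cQ$ and $g\in P$, all other components being zero. Note that $N_P(Q)=C_P(Q)$. For a family supported on subgroups of order $p$, Condition (\ref{compat}) says precisely that each component is endo-trivial. Since $|P:M|\leq p$, it follows that $\iota$ is an isomorphism onto the group of data $u$ such that $u_W=0$ whenever $W\cap M\neq1$.

\begin{theorem}\label{main}
Let $p$ be any prime, and let $P$ be a finite $p$-group.
\begin{enumerate}
\item If $P$ has no normal subgroup isomorphic to $(\Z/p\Z)^2$, then $\Obs(P)=0$.
\item Otherwise, for any choice of $E$, the map $\iota$ induces an isomorphism
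$$\bigoplus_{Q\in\cQ}\Tb\big(C_P(Q)/Q\big)\xrightarrow{\ \cong\ }\Obs(P).$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{detect}
A gluing datum for $P$ has a solution if and only if its restriction to each subgroup of the following form has one:
\begin{enumerate}
\item $X_{p^5}$, if $p$ is odd;
\item $D_8*H$, with $H$ dihedral of order at least 8, semidihedral or generalized quaternion, if $p=2$.
\end{enumerate}
\end{corollary}

\topic{Bouc's cocycle}
The construction of $h_P$ in \cite{Bo3} makes sense for all $p$. We recall it in a convenient form. Let $F$ be elementary abelian of rank at least 2. By Dade's theorem \cite{Da}, $D(F)$ is the direct sum of the infinite cyclic group $T(F)=\Z\Omega_F$ and of the subgroup generated by all inflations from proper quotients. Let $\lambda:D(F)\to\Z$ be the coefficient of $\Omega_F$. For $v\in D(P)$ and $F\in\A(P)$, set $\lambda_F(v)=\lambda(\Res_Fv)$. This defines a function $\lambda(v)$ on $\A(P)$.

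If $u\in L(P)$ and $F\in\A(P)$, then
$$\sigma_F(u)=-\sum_{1<X\leq F}\mu(1,X)\Inf^F_{F/X}\Res_{F/X}u_X$$
is a solution for $\Res_Fu$ (see \cite{Pu2}, or \cite[Lemma 2.3]{Bo3}, whose proof is valid for all $p$). It is the only solution killed by $\lambda$. For $F'<F$ in $\A(P)$, put $w(u)_{F',F}=\lambda_{F'}\big(\sigma_F(u)\big)$, so that
\begin{equation}\label{defw}
\Res_{F'}\sigma_F(u)-\sigma_{F'}(u)=w(u)_{F',F}\,\Omega_{F'}.
\end{equation}
Then $w=w(u)$ is a $P$-invariant \emph{cocycle}, that is, $w_{F'',F'}+w_{F',F}=w_{F'',F}$. The \emph{coboundary} of a function $m$ is given by $(dm)_{F',F}=m(F')-m(F)$, and $m$ is \emph{locally constant} if $dm=0$. Since $\Res_Fv=\sigma_F(r_Pv)+\lambda_F(v)\Omega_F$, we have
\begin{equation}\label{wr}
w(r_Pv)=d\lambda(v).
\end{equation}
Let $\cH^1(P)=H^1\big(\A(P),\Z\big)^{(P)}$ be the group of $P$-invariant integral cocycles modulo coboundaries of $P$-invariant functions, and let $h_P(u)$ be the class of $w(u)$. By (\ref{wr}), the map $h_P$ factors through $\Obs(P)$.

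\begin{theorem}\label{thmh}
Let $\rho$ be the rank of $\cH^1(P)$. Let $e$ be the number of $Q\in\cQ$ such that $C_P(Q)/Q$ is exceptional, with $e=0$ if $E$ does not exist.
\begin{enumerate}
\item $\Obs(P)\cong\Z^{\rho}\oplus(\Z/2\Z)^e$, and the kernel of $h_P$ on $\Obs(P)$ is the torsion subgroup. In particular, (\ref{bouc}) is exact if and only if $e=0$.
\item If $p$ is odd, then $e=0$, and the image of $h_P$ is $2p^2\cH^1(P)$.
\item If $p=2$, the cokernel of $h_P$ is a direct sum of $\rho$ cyclic groups of order 4, 8 or 16, given by (\ref{coker}) below.
\end{enumerate}
\end{theorem}

\topic{Fusion systems}
Let $\cF$ be a saturated fusion system on $P$ (see \cite{BLO}). An element $x$ of $D(P)$ or $L(P)$ is \emph{stable} if $\varphi^*x=\Res_Rx$ for every morphism $\varphi:R\to P$ of $\cF$. Denote by $T(\cF)$, $D(\cF)$ and $L(\cF)$ the groups of stable elements, and set $\Obs(\cF)=L(\cF)/r_PD(\cF)$.

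A cocycle $w$ is \emph{$\cF$-invariant} if $w_{\varphi F',\varphi F}=w_{F',F}$ for all morphisms $\varphi:F\to P$ of $\cF$. Let $\cH^1(\cF)$ be the group of such cocycles modulo coboundaries of functions which are constant on $\cF$-conjugacy classes. Then $u\mapsto w(u)$ induces a map $h_\cF:L(\cF)\to\cH^1(\cF)$, which vanishes on $r_PD(\cF)$.

\begin{theorem}\label{thmf}
Let $\cF$ be a saturated fusion system on $P$.
\begin{enumerate}
\item A stable gluing datum which has a solution has a stable solution. In other words, $\Obs(\cF)\to\Obs(P)$ is injective.
\item If $p$ is odd, then $h_\cF$ takes its values in $2p^2\cH^1(\cF)$, and the sequence
$$0\to T(\cF)\to D(\cF)\xrightarrow{r_P}L(\cF)\xrightarrow{h_\cF}2p^2\cH^1(\cF)\to0$$
is exact.
\item If $p=2$, the cokernel of $h_\cF$ is a finite 2-group. The group $\Obs(\cF)$ has the same rank as $\cH^1(\cF)$, and its torsion subgroup embeds in $(\Z/2\Z)^e$.
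\end{enumerate}
\end{theorem}

\section{Biset functors}\label{s3}
\topic{Operations}\label{ops}
Restriction, inflation, deflation and tensor induction of Dade groups are transitive. Restriction commutes with inflation and deflation, and the Mackey formula holds for tensor induction. If $N,N'\nor P$ and $N\leq H\leq P$, then
\begin{gather*}
\Def^P_{P/N}\Inf^P_{P/N'}=\Inf^{P/N}_{P/NN'}\Def^{P/N'}_{P/NN'},\\
\Def^P_{P/N}\Ten_H^P=\Ten^{P/N}_{H/N}\Def^H_{H/N},\qquad
\Ten_H^P\Inf^H_{H/N}=\Inf^P_{P/N}\Ten^{P/N}_{H/N}.
\end{gather*}
The Galois twists which occur for general bisets are trivial in these formulas. The group $D(P)$ is finitely generated, and its rank is the number of conjugacy classes of non cyclic subgroups of $P$. For all this, see \cite{BT1}.

\topic{Superclass functions}
Let $B^*(P)$ be the dual of the Burnside group, viewed as the group of conjugation invariant integer valued functions on the subgroups of $P$. This is a biset functor, so the rules of \ref{ops} hold for it, if induction is also denoted by $\Ten$. Deflation-restriction is given by $(\Defres^P_{W/X}f)(V/X)=f(V)$.

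The functions $\omega_{P/X}$, equal to 1 on the subgroups of conjugates of $X$ and to 0 elsewhere, form a basis of $B^*(P)$. By \cite{Bo1}, the homomorphism
$$\Psi:B^*(P)\to D(P),\qquad\omega_{P/X}\mapsto\Omega_{P/X},$$
commutes with all the biset operations, and its image is a biset functor. Let $\delta_X$ be the characteristic function of the conjugacy class of $X$. Then $\Psi(\delta_1)=\Omega_P$. If $F$ is elementary abelian of rank at least 2 and $f\in B^*(F)$, then
\begin{equation}\label{lambda}
\lambda(\Psi f)=\sum_{X\leq F}\mu(1,X)f(X),
\end{equation}
since both sides are 1 on $\omega_{F/1}$ and 0 on the other $\omega_{F/X}$. In rank 2, the right hand side is $f(1)-\sum_{|X|=p}f(X)+pf(F)$.

\topic{Groups of normal rank one}\label{small}
A $p$-group $R$ with no normal subgroup $(\Z/p\Z)^2$ is cyclic, generalized quaternion, semidihedral, or dihedral of order at least 16. By \cite{Da,CT1}, the group $T(R)$ is as follows.
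\begin{itemize}
\item If $R$ is cyclic, or if $R=Q_8$ is not exceptional, then $T(R)=\Z\Omega$.
\item If $R$ is exceptional, then $T(R)\cong\Z\Omega\oplus\Z/2\Z$.
\item If $R$ is dihedral, then $T(R)$ is free on $\Omega$ and $\Omega_{R/Q}=\Omega+\Psi(\delta_Q)$, where $Q$ is a non central subgroup of order 2.
\end{itemize}
Each of these groups has a unique faithful simple $\Q R$-module $U_R$. A subgroup $S$ of $P$ is \emph{genetic} if $R=N_P(S)/S$ is one of these groups and the module $V(S)=\Ind^P_{N_P(S)}\Inf U_R$ satisfies $\dim\End_{\Q P}V(S)=\dim\End_{\Q R}U_R$. In this case $V(S)$ is simple, and every simple $\Q P$-module arises in this way. A \emph{genetic basis} is a choice of one such $S$ for each simple module \cite[Chapter 9]{Bo4}.

\begin{theorem}[{Bouc \cite[Theorems 7.7 and 8.2]{Bo2}}]\label{class}
We have $D(P)=\Psi B^*(P)+D_\tors(P)$, and $D(P)=\Psi B^*(P)$ if $p$ is odd. For any genetic basis $\mathcal S$ of $P$,
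$$D_\tors(P)=\bigoplus_{S\in\mathcal S}\Teninf^P_{N_P(S)/S}T_\tors\big(N_P(S)/S\big).$$
\end{theorem}

In particular $4D_\tors(P)=0$. If $p$ is odd, then $D$ is a biset functor and $2D(P)$ is torsion free.

\section{Vanishing on a normal subgroup of rank two}\label{s4}
In this section, $E$ and $M$ are as in \ref{iota}.

\topic{The subgroup $E$}\label{aboutE}
If $E$ is central, then $M=P$ and $\cQ=\emptyset$. Suppose that $E$ is not central. Then $Z=[E,P]$ is central of order $p$. The other $p$ subgroups of order $p$ of $E$ are conjugate, with normalizer $M$. The $E$-conjugates of an element $x\in P-M$ are the elements of $xZ$.

Let $Q\not\leq M$ have order $p$, and set $H_Q=C_M(Q)$. Then $C_P(Q)=Q\times H_Q$, and we identify $C_P(Q)/Q$ with $H_Q$. The group $EQ$ is isomorphic to $X_{p^3}$ or $D_8$, and it centralizes $H_Q$. The $p$ complements of $Z$ in $QZ$ are $E$-conjugate. Hence $N_P(QZ)=EQH_Q$, and $Q\mapsto QZ$ is injective on conjugacy classes.

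\medskip
Let $\Gamma$ be one of $B^*$ and $D$. Put
$$\Gamma(P,E)=\{v\in\Gamma(P)\mid v_Y=0\text{ for }1<Y\leq E\}.$$
Since $W\cap E\nor W$ for any subgroup $W$, the group $B^*(P,E)$ consists of the functions which vanish at every $W$ such that $W\cap E\neq1$.

\begin{proposition}\label{key}
The map $\Psi$ restricts to an isomorphism $B^*(P,E)\to D(P,E)$.
\end{proposition}

The proof needs two lemmas. Let $\cY$ be a set of representatives of the $P$-conjugacy classes of subgroups of order $p$ of $E$. Let $\Gamma'(P)$ be the sum of the images of the maps $\Teninf^P_{N_P(Y)/Y}$, for $Y\in\cY$. It does not depend on the choice of $\cY$.

\begin{lemma}\label{split}
We have $\Gamma(P)=\Gamma(P,E)\oplus\Gamma'(P)$. Moreover, for any $u\in L(P)$ there is an element $v\in D(P)$ such that $v_Y=u_Y$ for $1<Y\leq E$.
\end{lemma}

\begin{proof}
Consider the families $(a_Y)_{1<Y\leq E}$, with $a_Y\in\Gamma\big(N_P(Y)/Y\big)$, which are invariant under conjugation and satisfy (\ref{compat}). It suffices to show that $x\mapsto(x_Y)$ maps $\Gamma'(P)$ bijectively onto the group of these families.

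Such a family is equivalent to the choice of $b\in\Gamma(P/E)$ and, for each $Y\in\cY$, of an element $b_Y\in\Gamma\big(N_P(Y)/Y\big)$ whose deflation to $N_P(Y)/E$ is zero. The correspondence is given by $a_E=b$ and $a_Y=b_Y+\Inf\Res_{N_P(Y)/E}b$. Put
$$x=\Inf^P_{P/E}b+\sum_{Y\in\cY}\Teninf^P_{N_P(Y)/Y}b_Y.$$
This lies in $\Gamma'(P)$, because some $Y$ is normal in $P$. Every element of $\Gamma'(P)$ has this form. Indeed, any element of $\Gamma\big(N_P(Y)/Y\big)$ is the sum of some $b_Y$ and of an inflation from $N_P(Y)/E$, and $\Teninf$ maps the latter to an inflation from $P/E$.

It remains to check that $x_Y=a_Y$ for $1<Y\leq E$. For this we show that $y=\Teninf^P_{N_P(Y)/Y}b_Y$ satisfies $y_Y=b_Y$, and $y_{Y'}=0$ if $Y'=E$ or $Y'\in\cY-\{Y\}$. If $Y\nor P$, then $y=\Inf b_Y$, and $y_{Y'}$ is obtained from $\Def_{P/E}b_Y=0$ by restriction and inflation. Otherwise $N_P(Y)=M$, and
$$\Res_My=\sum_{g\in P/M}\Inf^M_{M/{}^gY}{}^gb_Y .$$
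Deflation to $M/Y$ kills the terms with $g\notin M$, because $Y\cdot{}^gY=E$. So $y_Y=b_Y$. Finally $y_Z=\Ten_{M/Z}^{P/Z}\Inf_{M/E}^{M/Z}\Def_{M/E}b_Y=0$, and therefore $y_E=0$.
\end{proof}

\begin{lemma}\label{tors}
The group $D_\tors(P)$ is contained in $D'(P)$.
\end{lemma}

\begin{proof}
We first show that each simple $\Q P$-module $V$ is isomorphic to $V(S)$ for a genetic subgroup $S$ with $S\cap E\neq1$. As $E$ has no faithful simple module, $V$ is the sum of the spaces $V^Y$, for $Y<E$ of order $p$. If $V^Y\neq0$ for some such $Y$ which is normal in $P$, then $Y$ acts trivially on $V$. Any $S$ with $V(S)\cong V$ then contains $Y$.

Otherwise $E$ is not central and $V^Z=0$. Let $Y\neq Z$ have order $p$ in $E$. Then $V=\bigoplus_{g\in P/M}gV^Y=\Ind_M^PV^Y$, and the summands have no common constituent as $\Q M$-modules. Hence $V^Y$ is a simple $\Q M$-module, with the same endomorphism algebra as $V$. Let $S$ be a genetic subgroup of $M$ corresponding to $V^Y$. It contains $Y$ but not $Z$, so $S\cap E=Y$ and $N_P(S)\leq M$. Thus $S$ is genetic in $P$, and $V(S)\cong V$.

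So $P$ has a genetic basis whose members $S$ all meet $E$ non trivially. For each of them, $S\cap E$ contains a subgroup $Y$ of order $p$ normalized by $N_P(S)$. Then $\Teninf^P_{N_P(S)/S}$ factors through $\Teninf^P_{N_P(Y)/Y}$, and Theorem \ref{class} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The map $\Psi$ sends $B^*(P,E)$ into $D(P,E)$, and $(B^*)'(P)$ into $D'(P)$. By Theorem \ref{class} and the two lemmas,
$$D(P)=\Psi B^*(P,E)+D'(P).$$
Since $D(P,E)\cap D'(P)=0$, this proves surjectivity.

Let $f\in B^*(P,E)$ satisfy $\Psi f=0$. By (\ref{lambda}), for any section $W/X\cong(\Z/p\Z)^2$,
$$f(X)-\sum_{X<V<W}f(V)+pf(W)=0.$$
Let $X$ be a subgroup with $X\cap E=1$. If $X\leq M$, the section $XE/X$ gives $f(X)=0$. If not, set $X_0=X\cap M$ and use the section $XZ/X_0$. By \ref{aboutE}, the intermediate subgroups are $X_0Z$ and $p$ conjugates of $X$. Hence $pf(X)=f(X_0)=0$, and $f=0$.
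\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}
Suppose first that $P\neq1$ is one of the groups of \ref{small}, and let $Z=\soc(P)$. If $u\in L(P)$, then $u-r_P(\Inf^P_{P/Z}u_Z)$ vanishes at all subgroups containing $Z$. Any other non trivial subgroup $X$ satisfies $|N_P(X)/X|=2$, and $D(\Z/2\Z)=0$. This proves Assertion 1.

Now fix $E$. Let $\cX$ be the set of non trivial subgroups $X$ of $M$ such that $X\cap E=1$. If $X\in\cX$, then $EX/X\cong E$ is a normal subgroup of $N_P(X)/X$, so Proposition \ref{key} applies to this pair. Note that a subgroup $W/X$ meets $EX/X$ trivially if and only if $W\cap E=1$.

\topic{Surjectivity}
Let $u\in L(P)$. By Lemma \ref{split}, after subtracting an element of the image of $r_P$, we may assume that $u_Y=0$ for $1<Y\leq E$. By (\ref{vanish}), we then have $u_W=0$ whenever $W\cap E\neq1$.

For $X\in\cX$, Condition (\ref{compat}) now shows that $u_X\in D\big(N_P(X)/X,EX/X\big)$. Thus $u_X=\Psi f_X$ for a unique $f_X\in B^*\big(N_P(X)/X,EX/X\big)$. For $W\leq P$, write $W_0=W\cap M$, and define
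$$f(W)=\begin{cases}f_{W_0}(W/W_0)&\text{if }W_0\in\cX,\\0&\text{otherwise.}\end{cases}$$
By uniqueness of the $f_X$, the function $f$ is invariant under conjugation. It lies in $B^*(P,E)$.

We claim that $f(W)=f_X(W/X)$ whenever $X\in\cX$ and $X\nor W$. Both sides are zero if $W\cap E\neq1$, so assume that $W\cap E=1$. Then $X\nor W_0\in\cX$, and $N=N_P(X,W_0)$ contains $E$ and $W$. The two functions
$$\Defres^{N_P(X)/X}_{N/W_0}f_X\qquad\text{and}\qquad\Res^{N_P(W_0)/W_0}_{N/W_0}f_{W_0}$$
belong to $B^*(N/W_0,EW_0/W_0)$, and they have the same image under $\Psi$ by (\ref{compat}). They are equal by Proposition \ref{key}. Evaluation at $W/W_0$ proves the claim.

It follows that $u'=u-r_P(\Psi f)$ vanishes at every $X\in\cX$, and at every subgroup meeting $E$ non trivially. By (\ref{vanish}), we have $u'_W=0$ whenever $W\cap M\neq1$. So $u'$ lies in the image of $\iota$.

\topic{The kernel}\label{kernel}
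Let $v\in D(P)$ be such that $r_P(v)$ lies in the image of $\iota$. Then $v\in D(P,E)$, so $v=\Psi f$ for a unique $f\in B^*(P,E)$. For $X\in\cX$ we have $v_X=0$, so $\Defres^P_{N_P(X)/X}f=0$ by Proposition \ref{key}. Taking $X=W\cap M$, we see that $f(W)=0$ whenever $W\cap M\neq1$. Therefore
$$f=c\,\delta_1+\sum_{Q\in\cQ}c_Q\delta_Q$$
for some integers $c$ and $c_Q$. For any function of this form,
$$r_P(\Psi f)=\iota\big((c_Q\Omega_{H_Q})_{Q\in\cQ}\big).$$
Hence $\iota(t)$ has a solution if and only if $t_Q\in\Z\Omega$ for every $Q\in\cQ$. Theorem \ref{main} is proved.\qed

\medskip
To draw consequences, we need to describe the poset $\A(P)$ and the groups $\Tb(H_Q)$.

\topic{The poset}\label{poset}
If $E$ is central, the inclusions $F\leq FE\geq E$ contract $\A(P)$. Suppose that $E$ is not central, and set
$$\cB=\{F\in\A(P)\mid F\geq Z\},\qquad\cB_0=\{F\in\cB\mid F\cap M\neq Z\}.$$
The map $F\mapsto FZ$ retracts $\A(P)$ onto $\cB$, and the inclusions $F\geq F\cap M\leq(F\cap M)E\geq E$ contract $\cB_0$. All these maps are $P$-equivariant.

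The elements of $\cB-\cB_0$ are the groups $QZ$, where $Q\not\leq M$ has order $p$. They are minimal in $\cB$. The elements strictly above $QZ$ are the groups $Q\times A$, with $Z<A\in\A(H_Q)$, and these lie in $\cB_0$. So every element of $\A(P)$ is in the connected component of $E$, except the groups $QZ$ for which $H_Q$ has rank one. The latter are isolated points.

\topic{Types and periods}\label{periods}
The \emph{type} of $t\in T(R)$ is the function $\lambda(t)$ on $\A(R)$. It is $R$-invariant and locally constant. Call $F\in\A(R)$ \emph{periodic} if $C_R(F)=Q\times K$, where $|Q|=p$ and $K$ has rank one. Set $n_R(F)=n(K)$ in this case, and $n_R(F)=0$ otherwise.

A periodic $F$ has rank 2 and contains all the elements of order $p$ of $C_R(F)$, so it is isolated. Any subgroup of order $p$ of $F$ not contained in $K$ can be taken for $Q$. The subgroups of $Q\times K$ containing $F$ have the form $Q\times K'$. Hence if $C_R(F)$ embeds in $C_{R'}(F')$ by a map sending $F$ onto $F'$, then $n_R(F)$ divides $n_{R'}(F')$.

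The next lemma is a form of the classification of Carlson and Th\'evenaz \cite{CT2,CT3}. We derive it from \ref{kernel} in order to fix the generators.

\begin{lemma}\label{types}
Let $R$ have rank at least 2.
\begin{enumerate}
\item For each periodic $F$, there is an element $s_F\in T(R)$ whose type is $pn_R(F)$ on the conjugates of $F$, and 0 elsewhere. If $F$ is not central, then $s_F\in n_R(F)D(R)$.
\item There is a component $\cC$ of $\A(R)$ such that every element outside the conjugates of $\cC$ is periodic and non central. If $\cP(R)$ is a set of representatives of the conjugacy classes of these elements, then
$$T(R)=\Z\Omega\oplus\bigoplus_{F\in\cP(R)}\Z s_F\oplus T_\tors(R).$$
The group $T_\tors(R)$ has order 2 if $R$ is semidihedral, and is trivial otherwise.
\item If $R$ has a normal subgroup $E\cong(\Z/p\Z)^2$, one can take for $\cC$ the component of $E$. Then $EF$ is isomorphic to $X_{p^3}$ or $D_8$ for each $F\notin\cC$.
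\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be periodic and $n=n_R(F)$. If $F$ is central, then $\A(R)=\{F\}$, and we take $s_F=pn\Omega$. Otherwise $Z=\soc(R)$ is a subgroup of order $p$ of $F$. As $F$ is characteristic in the proper subgroup $C_R(F)$, we have $N_R(F)>C_R(F)$. So the $p$ complements of $Z$ in $F$ are conjugate. Write $C_R(F)=Q\times K$ with $Q\neq Z$, and set $s_F=-n\Psi(\delta_Q)$. Up to conjugation, the only possibly non zero component of $r_R(s_F)$ is $-n\Omega_K=0$, so $s_F\in T(R)$. The only elements of $\A(R)$ containing a conjugate of $Q$ are the conjugates of $F$. So (\ref{lambda}) gives the stated type.

If $R$ has a normal subgroup $E\cong(\Z/p\Z)^2$, then \ref{kernel} shows that $T(R)$ is free on $\Omega$ and the elements $n(H_Q)\Psi(\delta_Q)$, for $Q\in\cQ$ with $H_Q$ of rank one. Assertions 2 and 3 then follow from \ref{aboutE} and \ref{poset}. Otherwise $R$ is dihedral or semidihedral. Its four-subgroups are self-centralizing and form two classes or one class, respectively, and Assertion 2 follows from \ref{small}.
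\end{proof}

In particular, an element of $T(R)$ of type zero is torsion. If $p$ is odd, an invariant locally constant function is a type if and only if it is constant modulo $2p$. If $p=2$, eight times any invariant locally constant function is a type.

\begin{proof}[Proof of Corollary \ref{detect}]
Restrictions of a solution are solutions. Conversely, let $u$ have no solution. By Theorem \ref{main}, we may assume that $u=\iota(t)$, with $t_Q\notin\Z\Omega$ for some $Q\in\cQ$. Then $H=H_Q$ is not cyclic. Its centre is cyclic by Lemma \ref{types}, so $\soc(H)=Z$.

If $H$ is one of the groups of \ref{small}, put $H'=H$. Otherwise let $E'\cong(\Z/p\Z)^2$ be normal in $H$. By Lemma \ref{types}, the type of $t_Q$ takes different values at $E'$ and at some $F\in\cP(H)$, and we put $H'=E'F$. In both cases $Z(H')=Z$ and $\Res_{H'}t_Q\notin\Z\Omega$.

The group $P'=EQH'=(EQ)*H'$ is on the stated list, and $C_{P'}(Q)=Q\times H'$. The datum $\Res_{P'}u$ lies in the image of the map $\iota$ for $(P',E)$, and its component at $Q$ is $\Res_{H'}t_Q$. By Theorem \ref{main}, it has no solution.
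\end{proof}

\section{Proof of Theorem \ref{thmh}}\label{s6}
Extend cocycles by $w_{F,F}=0$. If $f\leq g$ are equivariant maps of posets, then $f^*w-g^*w$ is the coboundary of $F\mapsto w_{f(F),g(F)}$. So the contractions and retractions of \ref{poset} can be used to compute $\cH^1(P)$. If $E$ is central, we get $\cH^1(P)=0$. The same holds if $E$ does not exist, since $\A(P)$ is then discrete. In both cases $\Obs(P)=0$, so we assume that $E$ exists and is not central.

For a $p$-group $H$, let $\overline\cH{}^0(H)$ be the group of invariant locally constant functions $\A(H)\to\Z$, modulo constant functions. It is free on the characteristic functions $\chi_F$ of the classes of the $F\in\cP(H)$. Here we set $\cP(H)=\emptyset$ if $H$ has rank one.

\begin{lemma}\label{kappa}
There is an isomorphism $\kappa:\cH^1(P)\to\bigoplus_{Q\in\cQ}\overline\cH{}^0(H_Q)$ such that
$$\kappa\,h_P\,\iota(t)=\big(-p\,\lambda(t_Q)\big)_{Q\in\cQ}.$$
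\end{lemma}

\begin{proof}
By \ref{poset}, we can compute $\cH^1(P)$ on $\cB$, and each class is represented by a cocycle $w$ which vanishes on $\cB_0$. Such a cocycle is determined by the functions
$$A\mapsto w_{QZ,\,Q\times A}\qquad\big(Q\in\cQ,\ Z<A\in\A(H_Q)\big).$$
The cocycle condition says that they are locally constant. As $N_P(QZ)=EQH_Q$ and $EQ$ centralizes $H_Q$, invariance of $w$ says that they are $H_Q$-invariant. Since $\cB_0$ is connected, $w$ is a coboundary if and only if each of these functions is constant. They extend uniquely to locally constant functions on $\A(H_Q)$, by the retraction $A\mapsto AZ$. This defines the isomorphism $\kappa$.

Now let $u=\iota(t)$. In the sums below, $Q$ runs through all the subgroups of order $p$ not contained in $M$. If $F\geq Q$ has rank at least 3, let $\tau_Q(F)$ be the value at $F/Q$ of the type of $u_Q$. Then
$$\sigma_F(u)=\sum_{Q\leq F}\tau_Q(F)\Inf^F_{F/Q}\Omega_{F/Q}.$$
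Let $F'<F$ in $\A(P)$. The restriction of $\Inf^F_{F/Q}\Omega_{F/Q}$ to $F'$ is $\Omega_{F'}$ if $Q\not\leq F'$, and is inflated from $F'/Q$ otherwise. Hence
\begin{equation}\label{wiota}
w(u)_{F',F}=\sum_{Q\leq F,\ Q\not\leq F'}\tau_Q(F).
\end{equation}
Put $m(F)=-\sum_{Q\leq F}\tau_Q(F)$ if $F$ has rank at least 3, and $m(F)=0$ if $F$ has rank 2. Since types are locally constant, the cocycle $w'=w(u)-dm$ vanishes at $(F',F)$ when $F'$ has rank at least 3. When $F'$ has rank 2,
$$w'_{F',F}=-\sum_{Q\leq F'}\tau_Q(F).$$
The elements of rank 2 of $\cB_0$ are contained in $M$, so $w'$ vanishes on $\cB_0$. If $F'=QZ$ and $F=Q\times A$, with $Q\in\cQ$ and $A>Z$, the sum has $p$ terms. They are all equal to $\lambda_A(t_Q)$, because $E$ normalizes $F$ and permutes the complements of $Z$ in $QZ$ transitively.
\end{proof}

By \ref{small} and Lemma \ref{types}, the torsion subgroup of $\Tb(H)$ has order 2 if $H$ is exceptional, and is trivial otherwise. It is the kernel of the map $\lambda:\Tb(H)\to\overline\cH{}^0(H)$. The image of this map is free on the elements $pn_H(F)\chi_F$, for $F\in\cP(H)$.

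Together with Theorem \ref{main} and Lemma \ref{kappa}, this proves Assertion 1, with $\rho=\sum_{Q\in\cQ}|\cP(H_Q)|$. It also shows that the image of $\kappa h_P$ is free on the elements $p^2n_{H_Q}(F)\chi_F$. Therefore
\begin{equation}\label{coker}
\operatorname{Coker}h_P\cong\bigoplus_{Q\in\cQ}\ \bigoplus_{F\in\cP(H_Q)}\Z/p^2n_{H_Q}(F)\Z .
\end{equation}
The numbers $n_{H_Q}(F)$ are all equal to 2 if $p$ is odd, and belong to $\{1,2,4\}$ if $p=2$. This proves Assertions 2 and 3.\qed

\section{Proof of Theorem \ref{thmf}}\label{s7}
We use three properties of saturated fusion systems: the extension axiom, Alperin's fusion theorem, and the existence of a characteristic biset \cite[Definition 1.2, Theorem A.10 and Proposition 5.5]{BLO}. We need them in the following form.
\begin{itemize}
\item[(F1)] Each $\cF$-conjugacy class in $\A(P)$ has a representative $F^*$ with this property: for any $F$ in the class, some morphism $C_P(F)\to P$ of $\cF$ maps $F$ onto $F^*$.
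\item[(F2)] Each morphism of $\cF$ is a composite of restrictions of elements of groups $\Aut_\cF(R)$, with $R$ fully normalized. For such an $R$, the group $\Aut_P(R)$ is a Sylow $p$-subgroup of $\Aut_\cF(R)$.
\item[(F3)] There are morphisms $\varphi_i:R_i\to P$ of $\cF$, with $\sum_i|P:R_i|$ prime to $p$, such that the operator $\Theta=\sum_i\Ten^P_{R_i}\varphi_i^*$ takes stable values in any biset functor.
\end{itemize}

\topic{Stable solutions}
Let $v\in D(P)$ be such that $r_P(v)$ is stable. For $R$ fully normalized and $\alpha\in\Aut_\cF(R)$, put
$$c(\alpha)=\alpha^*\Res_Rv-\Res_Rv.$$
This lies in $T(R)$, and its type is $F\mapsto\lambda_{\alpha F}(v)-\lambda_F(v)$. The map $c$ is a crossed homomorphism which vanishes on $\Aut_P(R)$.

Suppose that $R$ has rank at least 2. Let $T_0(R)$ be the group of those $t\in T(R)$ such that $\lambda_F(t)\in pn_R(F)\Z$ for all $F\in\A(R)$. We claim that $c(\alpha)\in T_0(R)$.

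By Lemma \ref{types}, the group $T(R)/T_0(R)$ is generated by $\Omega$, so $\Aut(R)$ acts trivially on it. Thus $c$ induces a homomorphism from $\Aut_\cF(R)$ to $T(R)/T_0(R)$, which is trivial on a Sylow $p$-subgroup. The target is infinite cyclic, or a cyclic 2-group (for $p=2$), or cyclic of order $2p$ (for odd $p$). In the first two cases the homomorphism is trivial. In the last case, if $c(\alpha)\notin T_0(R)$, then $c(\alpha)\equiv p\Omega$, so the type of $c(\alpha)$ takes only odd values. Let $A=\soc(R)$, which is preserved by $\alpha$. If $A$ has rank at least 2, the type of $c(\alpha)$ is zero at $A$. If $|A|=p$, then $\alpha$ acts trivially on $D(A)\cong\Z/2\Z$, so $\Res_Ac(\alpha)=0$ and the type is even at any $F>A$. This contradiction proves the claim.

Now let $F\in\A(P)$, and decompose the morphism $C_P(F)\to P$ of (F1) according to (F2). At each step, an automorphism of some $R$ is applied to a copy of $C_P(F)$, and this copy is contained in $C_R(F')$, where $F'$ is the current image of $F$. By \ref{periods}, the integer $n_P(F)$ divides $n_R(F')$. The claim therefore gives
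$$\lambda_{F^*}(v)-\lambda_F(v)\in pn_P(F)\Z.$$
This difference is zero unless $F$ is periodic. Add to $v$ a suitable multiple of $s_F$ for each $P$-conjugacy class of periodic subgroups $F$. This does not change $r_P(v)$, and we obtain $\lambda_F(v)=\lambda_{F^*}(v)$ for all $F$.

For this new $v$, each $c(\alpha)$ has type zero, so it lies in $T_\tors(R)$. If $R$ is cyclic, then $\alpha$ acts trivially on $D(R)$, so $c(\alpha)=0$. In the other cases where $T_\tors(R)\neq0$, we have $p=2$, and $T_\tors(R)$ is $\Z/2\Z$, $\Z/4\Z$ or $\Z/4\Z\oplus\Z/2\Z$. Its automorphism group is a 2-group. On a subgroup of odd order, $c$ is then a homomorphism to a 2-group, hence is zero. So the stabilizer of $\Res_Rv$ in $\Aut_\cF(R)$ contains a Sylow 2-subgroup and all elements of odd order, and $c=0$ again. By (F2), the element $v$ is stable. This proves Assertion 1.

\medskip
If $h_\cF(u)=0$, then $h_P(u)=0$. By Assertion 1 and Theorem \ref{thmh}, the kernel of $h_\cF$ on $\Obs(\cF)$ is therefore zero for odd $p$, and finite for $p=2$. It remains to study the image.

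\topic{Divisibility for odd $p$}
Let $u\in L(\cF)$ and $w=w(u)$. By Theorem \ref{thmh}, we have $w\equiv dm$ modulo $2p^2$, for a $P$-invariant function $m:\A(P)\to\Z/2p^2\Z$. We show that $m$ can be chosen constant on $\cF$-conjugacy classes. Lifting it to $\Z$ then gives $h_\cF(u)\in2p^2\cH^1(\cF)$.

Let $R$ be fully normalized of rank at least 3. The component $\cC$ of Lemma \ref{types} contains all the elements of $\A(R)$ of rank at least 3, so it is invariant under $\Aut(R)$. As $w$ is $\cF$-invariant, $\xi(\alpha)=m(\alpha F)-m(F)$ does not depend on $F\in\cC$, for $\alpha\in\Aut_\cF(R)$. The map $\xi$ is a homomorphism which vanishes on $\Aut_P(R)$, so its image has order at most 2.

Let $A=\soc(R)$. If $A$ has rank at least 2, then $A\in\cC$ and $\xi=0$. If $|A|=p$, consider the function
$$\varepsilon(F)=\Res_A\sigma_F(u)\in D(A)\cong\Z/2\Z$$
on the connected poset $\{F\in\cC\mid F\geq A\}$. It is invariant under $\Aut_\cF(R)$, and $d\varepsilon\equiv w$ modulo 2 by (\ref{defw}). So $m-\varepsilon$ is constant modulo 2 on this poset. Hence $\xi$ is zero modulo 2, and $\xi=0$.

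By (F2), we get $m(F)=m(F^*)$ whenever $F$ has rank at least 3. If $F$ has rank 2 and lies in some $F_1\in\A(P)$ of rank 3, then the morphism $\varphi$ of (F1) is defined on $F_1$, and
$$m(F)-m(F_1)\equiv w_{F,F_1}=w_{F^*,\varphi F_1}\equiv m(F^*)-m(\varphi F_1).$$
So again $m(F)=m(F^*)$. The remaining $F$ are isolated, so we can replace $m$ by $F\mapsto m(F^*)$ without changing $dm$.

\topic{Coordinates}\label{coord}
For a non cyclic subgroup $W$ of $P$, with Frattini subgroup $\Phi(W)$, put
$$\lambda_W(v)=\lambda\big(\Defres^P_{W/\Phi(W)}v\big).$$
This extends $\lambda(v)$ to a conjugation invariant function on all non cyclic subgroups. By (\ref{lambda}), the integer $\lambda_W(\Psi f)$ is a linear combination of the $f(X)$ for $X\leq W$, in which the coefficient $\mu(\Phi(W),W)$ of $f(W)$ is a power of $p$ up to sign. By triangularity, there is an $N$ such that $p^Ng\in\lambda\big(\Psi B^*(P)\big)$ for every invariant integer valued function $g$ on non cyclic subgroups. By the value of the rank recalled in \ref{ops}, the kernel of $\lambda$ is then $D_\tors(P)$.

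Given $u\in L(P)$ and an invariant function $m$ on $\A(P)$, define a function $g=g(u,m)$ on non cyclic subgroups by
$$g(W)=\begin{cases}m(W)&\text{if }\Phi(W)=1,\\ \lambda\big(\Res_{W/\Phi(W)}u_{\Phi(W)}\big)&\text{otherwise.}\end{cases}$$
This construction commutes with the maps $\varphi^*$, and $g\big(r_Pv,\lambda(v)\big)=\lambda(v)$.

\topic{Surjectivity for odd $p$}\label{surj}
Let $w_0$ be an $\cF$-invariant cocycle. By Section \ref{s6}, there are $u\in L(P)$ and a $P$-invariant function $m$ such that
$$w(u)=2p^2w_0+dm,$$
where either $u=0$, or $u=\iota(t)$ and each $t_Q$ is a linear combination of the $s_F$, for $F\in\cP(H_Q)$. In particular all the components of $u$ lie in $2D$. By (\ref{wiota}), the cocycle $w(u)$ is divisible by $2p$. So $m$ is locally constant modulo $2p$, and after subtracting a locally constant function we may assume that $m\equiv0$ modulo $2p$.

The restriction of $u$ to any subgroup $X\cong X_{p^3}$ is zero. Indeed, a non trivial subgroup $W$ of $X$ either contains $[X,X]\leq M$, and then $u_W=0$, or it satisfies $|N_X(W)/W|=p$, and $2D(\Z/p\Z)=0$.

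Let $\varphi:R\to P$ be a morphism of $\cF$. Set $u_\varphi=\varphi^*u-\Res_Ru$, and let $m_\varphi(F)=m(\varphi F)-m(F)$ for $F\in\A(R)$. Then $w(u_\varphi)=dm_\varphi$, so $u_\varphi$ has a solution $v_\varphi$ by Theorem \ref{thmh}. By (\ref{wr}), the function $\lambda(v_\varphi)-m_\varphi$ is locally constant on $\A(R)$. If $X\leq R$ is isomorphic to $X_{p^3}$, then $\Res_Xv_\varphi$ is endo-trivial, so this function is constant modulo $2p$ on $\A(X)$. By Assertion 3 of Lemma \ref{types}, it is constant modulo $2p$ on $\A(R)$, hence it is a type. Changing $v_\varphi$ by an element of $T(R)$, we may thus assume that
$$\lambda(v_\varphi)=g(u_\varphi,m_\varphi).$$

View the torsion free group $2D(R)$ as a subgroup of $\Q\otimes D(R)$. The function $g(u,m)$ has even values, so by \ref{coord} there is an element $x\in p^{-N}\cdot2D(P)$ with $\lambda(x)=g(u,m)$. Comparing coordinates, we find
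$$\varphi^*x-\Res_Rx=1\otimes v_\varphi.$$
The product of this element by the odd number $p^N$ lies in $2D(R)$, so the element itself lies in $2D(R)$.

Let $\beta=\sum_i[P/R_i]$ in the Burnside ring $B(P)$, with the notation of (F3). It acts on $D(P)$ as $\sum_i\Ten_{R_i}^P\Res_{R_i}$. By the above, $\Theta x\equiv\beta x$ modulo $2D(P)$. Moreover $\Theta y=\beta y$ for any stable $y$. Hence $\Theta^jx\equiv\beta^jx$ for all $j\geq1$. The ring $B(P)/p^NB(P)$ is finite and local (we may take $N\geq1$), and $\beta$ is a unit of it because its cardinality is prime to $p$. Choose $j\geq1$ such that $\beta^j=1$ in this ring. Then $a=x-\Theta^jx$ lies in $2D(P)$, and $x-a$ is stable.

Put $u'=u-r_P(a)$. The element $v_\varphi-\varphi^*a+\Res_Ra$ is torsion, and its image under $r_R$ is $\varphi^*u'-\Res_Ru'$. The components of this datum lie in the torsion free groups $2D$, so they are zero. Thus $u'$ is stable. Finally
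$$w(u')=2p^2w_0+d\big(m-\lambda(a)\big),$$
and $m-\lambda(a)=\lambda(x-a)$ is constant on the $\cF$-conjugacy classes of $\A(P)$. So $h_\cF(u')$ is the class of $2p^2w_0$. This completes the proof of Assertion 2.

\topic{The case $p=2$}
Let $w_0$ be an $\cF$-invariant cocycle. By Theorem \ref{thmh}, we can write $w(u)=16w_0+dm$, for some $u\in L(P)$ and some $P$-invariant $m$. Choose $a\in D(P)$ with $\lambda(a)=2^Ng(u,m)$, and put $u'=2^Nu-r_P(a)$. Then $w(u')=2^{N+4}w_0$ and $g(u',0)=0$.

Let $\varphi:R\to P$ be a morphism of $\cF$, and set $u'_\varphi=\varphi^*u'-\Res_Ru'$. Since $w(u'_\varphi)=0$, Theorem \ref{thmh} gives $2u'_\varphi=r_R(v)$ for some $v\in D(R)$. The function $\lambda(v)$ is locally constant on $\A(R)$, and it vanishes at the other non cyclic subgroups. So there is an element $t\in T(R)$ with $\lambda(8v-t)=0$, and $8v-t$ is torsion. It follows that $u'_\varphi$ is torsion, hence that $4u'_\varphi=0$.

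Thus $4u'$ is stable, and $h_\cF(4u')$ is the class of $2^{N+6}w_0$. So the cokernel of $h_\cF$ is a finite 2-group. The rest of Assertion 3 follows, since $\Obs(\cF)$ embeds in $\Obs(P)$ and the kernel of $h_\cF$ on it is finite.\qed

\section{Examples: the groups $X_{p^5}$, $D_8*Q_8$ and $H\wr\Z/2\Z$}\label{s8}
\topic{The group $X_{p^5}$}
The set $\cQ$ is in bijection with the $p^3$ lines of $P/Z$ outside the hyperplane $M/Z$. Each $H_Q$ is isomorphic to $X_{p^3}$, and $|\cP(X_{p^3})|=p$. Hence
$$\Obs(P)\cong\Z^{p^4},\qquad\operatorname{Coker}h_P\cong(\Z/2p^2\Z)^{p^4}.$$
The rank is the one found in \cite[Section 6]{Bo3}. A remark at the end of that section, in the arXiv version, describes the cokernel as a $p$-group. This has to be corrected by the factor 2, which can also be seen directly: by (\ref{defw}), the reduction of $w(u)$ modulo 2 is, on $\cB$, the coboundary of $F\mapsto\Res_Z\sigma_F(u)$.

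\topic{The group $D_8*Q_8$}
There are five classes of non central involutions, each with centralizer $\Z/2\Z\times Q_8$, and four of them lie outside $M$. So $\Obs(P)\cong(\Z/2\Z)^4$ if $k$ contains a primitive cube root of unity, and $\Obs(P)=0$ otherwise. In both cases $\cH^1(P)=0$.

\topic{Wreath products}
Let $H$ be any non trivial 2-group, and let $P=H\wr\Z/2\Z$. Take $E=A\times A$, where $A$ is a central subgroup of order 2 of $H$. Then $M=H\times H$, and the involutions outside $M$ form a single class, with centralizer $\Z/2\Z\times H$. Therefore
$$\Obs(H\wr\Z/2\Z)\cong T(H)/\Z\Omega_H.$$
If $H$ is semidihedral, this group has order 2, whereas $\cH^1(P)=0$. Its non zero element is represented by a datum whose components are all torsion. So, over every field of characteristic 2, the sequence (\ref{bouc}) fails to be exact for this group, and there are torsion gluing data with no solution.

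\begin{thebibliography}{BLO}
\bibitem[Bo1]{Bo1} S. Bouc, A remark on the Dade group and the Burnside group, \emph{J. Algebra} 279 (2004), 180--190.
\bibitem[Bo2]{Bo2} S. Bouc, The Dade group of a $p$-group, \emph{Invent. Math.} 164 (2006), 189--231.
\bibitem[Bo3]{Bo3} S. Bouc, Gluing endo-permutation modules, arXiv:0809.0493.
\bibitem[Bo4]{Bo4} S. Bouc, \emph{Biset functors for finite groups}, Lecture Notes in Math. 1990, Springer, 2010.
\bibitem[BT1]{BT1} S. Bouc and J. Th\'evenaz, The group of endo-permutation modules, \emph{Invent. Math.} 139 (2000), 275--349.
\bibitem[BT2]{BT2} S. Bouc and J. Th\'evenaz, Gluing torsion endo-permutation modules, \emph{J. London Math. Soc.} 78 (2008), 477--501.
\bibitem[BT3]{BT3} S. Bouc and J. Th\'evenaz, The poset of elementary abelian subgroups of rank at least 2, \emph{Monogr. Enseign. Math.} 40 (2008), 41--45.
\bibitem[BLO]{BLO} C. Broto, R. Levi and B. Oliver, The homotopy theory of fusion systems, \emph{J. Amer. Math. Soc.} 16 (2003), 779--856.
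\bibitem[CT1]{CT1} J. Carlson and J. Th\'evenaz, Torsion endo-trivial modules, \emph{Algebr. Represent. Theory} 3 (2000), 303--335.
\bibitem[CT2]{CT2} J. Carlson and J. Th\'evenaz, The classification of endo-trivial modules, \emph{Invent. Math.} 158 (2004), 389--411.
\bibitem[CT3]{CT3} J. Carlson and J. Th\'evenaz, The classification of torsion endo-trivial modules, \emph{Ann. of Math.} 162 (2005), 823--883.
\bibitem[Co]{Co} O. Co\c skun, Gluing Borel--Smith functions and the group of endo-trivial modules, arXiv:1103.4688.
\bibitem[CY]{CY} O. Co\c skun and E. Yal\c c\i n, Obstructions for gluing biset functors, \emph{J. Algebra} 532 (2019), 268--310; arXiv:1807.01107.
\bibitem[Da]{Da} E. Dade, Endo-permutation modules over $p$-groups, I, II, \emph{Ann. of Math.} 107 (1978), 459--494, and 108 (1978), 317--346.
\bibitem[LM]{LM} M. Linckelmann and N. Mazza, The Dade group of a fusion system, \emph{J. Group Theory} 12 (2009), 55--74.
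\bibitem[Pu1]{Pu1} L. Puig, Affirmative answer to a question of Feit, \emph{J. Algebra} 131 (1990), 513--526.
\bibitem[Pu2]{Pu2} L. Puig, Une correspondance de modules entre les blocs \`a groupes de d\'efaut ab\'eliens, \emph{Geom. Dedicata} 37 (1991), 9--43.
\end{thebibliography}
\end{document}
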